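\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[Oldroyd-B jets with inertia]{Slender Oldroyd-B jets with inertia\\ do not break up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional equations of a slender Oldroyd-B jet driven by surface tension. Renardy proved in 1994 that such a jet cannot break up in finite time if inertia is neglected.

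We prove the absence of break-up with inertia, where the problem is energy-critical. For every positive viscosity, elastic modulus and relaxation time, all smooth periodic data of positive radius have global smooth solutions. When the first correction for axial curvature is retained, we also show that every jet with less energy than the cylinder thins to zero radius as $t\to\infty$, and that on time average the thinning is at most exponential. Partial results are given for the exact curvature. The proofs adapt the transported quantity which Shvydkoy and Tadmor used to bound the density of a flock.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Slender viscoelastic jets}
A thin axisymmetric thread of polymer solution, with radius $h(z,t)$ and axial velocity $u(z,t)$, is described by the system
\begin{equation}\label{e:jet}
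\left\{
\begin{aligned}
h_t+uh_z&=-\tfrac12hu_z,\\
u_t+uu_z&=-\kappa_z+h^{-2}\big(h^2(\nu u_z+\sigma)\big)_z,\\
A_t+uA_z&=2u_zA+(1-A)/\lambda,\\
B_t+uB_z&=-u_zB+(1-B)/\lambda,
\end{aligned}\right.
\qquad z\in\R/L\Z,
\end{equation}
see \cite{FW1990,ED1994,CEFLM2006}. The fluid density and the surface tension coefficient are scaled to one, $\nu>0$ is three times the solvent viscosity, and $\lambda>0$ is the relaxation time. The positive functions $A$ and $B$ are the axial and radial components of the conformation tensor. They determine the polymer stress
\[
\sigma=G(A-1)-\delta\, G(B-1),
\]
where $G$ is the elastic modulus. The Oldroyd-B fluid corresponds to $\delta=1$, which is our standing choice except in Theorem \ref{t:exact}. The value $\delta=0$ discards the radial stress.

The curvature $\kappa$ is derived from a surface energy $2\int h\,\Sigma(h_z)\dz$:
\begin{equation}\label{e:kappa}
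\kappa=\frac{\Sigma(p)-p\Sigma'(p)}{h}-\Sigma''(p)p_z,\qquad p:=h_z.
\end{equation}
The exact curvature comes from $\Sigma=\sqrt{1+p^2}$. Its slender approximations are
\begin{equation}\label{e:slender}
\Sigma=1+\frac{\e}{2}p^2,\qquad \kappa=\frac1h-\e\Big(h_{zz}+\frac{h_z^2}{2h}\Big),\qquad \e\ge0.
\end{equation}
Here $\e=0$ is the classical leading-order model, and $\e=1$ keeps the next term of the expansion.

For $G=0$ we recover the Newtonian equations of Eggers and Dupont \cite{ED1994}, for which computations and similarity theory predict pinch-off in finite time \cite{E1993}. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP2020} proved, for $G=\e=0$, that the vanishing of $h$ is the only possible singularity. Polymers change the picture. Experiments show beads connected by long-lived threads \cite{GYPS1969}, and formal asymptotics give a thread radius proportional to $e^{-t/3\lambda}$ \cite{EH1997,CEFLM2006}. Renardy \cite{R1994} proved that an Oldroyd-B jet does not break up when the acceleration $u_t+uu_z$ is dropped from \eqref{e:jet}; see Fontelos \cite{F2003} for related constitutive laws. In that approximation the tension is constant along the jet, and the problem reduces to ordinary differential equations coupled through one function of time.

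With inertia the tension propagates in waves, and the viscosity $\nu h^2$ which damps them degenerates at a neck. To our knowledge it has remained open whether these waves can break the thread. We show that for the curvatures \eqref{e:slender} they cannot.

\subsection{The transported quantity}
Our approach comes from the work of Shvydkoy and Tadmor \cite{ST2017} on flocking. For the Euler alignment system they use a first-order quantity $e=u_x+\mathcal L(\rho)$ whose equation does not contain the dissipative force. Control of $e/\rho$ gives two-sided bounds on the density, these make the system uniformly parabolic, and higher regularity follows. The jet has the same structure. With $\rho=h^2$, the equation for
\[
e=u_z+\nu(\log\rho)_{zz}
\]
contains no viscous force. In this local setting the primitive of $e$ is the effective velocity of Kanel' \cite{K1968} and of Bresch and Desjardins \cite{BD2003}, which is also used in \cite{CDNP2020}.

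We work in the mass coordinate $m$, defined by $\mathrm dm=\rho\dz-\rho u\,\mathrm dt$. It ranges over $\T=\R/M\Z$, where $M=\int h^2\dz$. From now on time derivatives are taken at fixed $m$, integrals with no indicated measure are over $\T$ with respect to $m$, $|\cdot|_r$ is the norm of $L^r(\T)$, and $\bar f$ is the mean of $f$. By Galilean invariance we assume $\bar u=0$. Put
\[
v=1/\rho,\qquad a=A\rho^2,\qquad b=Bv.
\]
Then $\partial_z=\rho\,\partial_m$, $p=\frac12h\rho_m$, and $\int v=L$. For smooth solutions with $h>0$, \eqref{e:jet} is equivalent to
\begin{equation}\label{e:lag}
v_t=u_m,\qquad u_t=F_m,\qquad \lambda a_t=\rho^2-a,\qquad \lambda b_t=v-b.
\end{equation}
The tension $F=N+K+P$ has a viscous, a capillary and a polymeric part:
\begin{equation}\label{e:NKP}
\begin{gathered}
N=\nu\rho^2u_m=-\nu\rho_t,\qquad
K=2h(\Sigma-p\Sigma')-h^2\kappa=h(\Sigma-p\Sigma')+\rho^2\Sigma''p_m,\\
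P=\rho\sigma=G\big(av-\delta b\rho^2-(1-\delta)\rho\big).
\end{gathered}
\end{equation}
We used that $K_z=-h^2\kappa_z$, which follows from \eqref{e:kappa}.

Since $\bar u=0$, there is a periodic potential $\Psi$ with $\Psi_m=u$ and $\Psi_t=F$. Define
\[
\Phi=\Psi+\nu\rho,\qquad w=\Phi_m=u+\nu\rho_m .
\]
Then $w_m=e/\rho$ is the ratio of \cite{ST2017}, and its transport law reads
\begin{equation}\label{e:w}
\Phi_t=Q,\qquad w_t=Q_m,\qquad Q:=K+P.
\end{equation}
Potentials of this kind are familiar in viscoelasticity \cite{A1980,P1987}.

We shall use the energy and the relative kinetic energy of $w$,
\[
E=2\int_0^Lh\,\Sigma(p)\dz+\int\Big(\frac{u^2}{2}+\frac G2f(A)+\delta Gf(B)\Big),
\qquad J=\frac12\int(w^2-u^2),
\]
where $f(s)=s-1-\log s$. The relaxed cylinder of length $L$ and mass $M$ has energy $2\sqrt{ML}$.

\begin{lemma}[Two balance laws]\label{l:balance}
Let $\Sigma$ be exact or given by \eqref{e:slender}, and let $G\ge0$, $\delta\in\{0,1\}$. Smooth solutions with $h,A,B>0$ satisfy
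\begin{equation}\label{e:energy}
\ddt E=-\nu\int\rho^2u_m^2-\frac G\lambda\int\Big(\frac{(A-1)^2}{2A}+\delta\frac{(B-1)^2}{B}\Big)
\end{equation}
and
\begin{equation}\label{e:J}
\frac1\nu\ddt J+D\le\int\rho^2u_m^2+\int\frac{\rho_m^2}{2h}+G\int v\rho_ma_m-\delta G\int\rho^2\rho_mb_m .
\end{equation}
Here $D$ is the following sum of nonnegative terms:
\[
D=G\int av^2\rho_m^2+\int(1-\Sigma+p\Sigma')\frac{\rho_m^2}{2h}+2\int h^3\Sigma''p_m^2 .
\]
\end{lemma}

\begin{proof}
The kinetic energy has derivative $-\int Fu_m$. The surface energy has derivative $-\int\kappa(\rho u)_z\dz=\int Ku_m$. The equations for $A$ and $B$ show that the elastic energy has derivative $\int Pu_m$ plus the relaxation terms in \eqref{e:energy}. Adding these gives \eqref{e:energy}.

By \eqref{e:w},
\[
\ddt J=\int(wQ_m-uF_m)=\nu\int\rho_mQ_m+\nu\int\rho^2u_m^2 .
\]
We have $\rho_{zz}=2p^2+2hp_z$, and expressions of the form $g(p)p_z$ have zero integral in $z$. Therefore
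\[
\int\rho_mK_m=\int_0^L\kappa\rho_{zz}\dz
=2\int_0^L\Big(\frac{p^2(\Sigma-p\Sigma')}{h}-h\Sigma''p_z^2\Big)\dz
=\int\Big((\Sigma-p\Sigma')\frac{\rho_m^2}{2h}-2h^3\Sigma''p_m^2\Big).
\]
Furthermore,
\[
\rho_mP_m=-G(av^2+2\delta b\rho+1-\delta)\rho_m^2+Gv\rho_ma_m-\delta G\rho^2\rho_mb_m .
\]
This proves \eqref{e:J}. The terms of $D$ are nonnegative because $\Sigma$ is convex and $\Sigma(0)=1$.
\end{proof}

Let us record some consequences. Write $y(t)=|\rho_m(t)|_2^2$. With constants independent of time,
\begin{equation}\label{e:basic}
|u|_2+|\Psi-\bar\Psi|_\infty+\int_0^t\!\!\int\rho^2u_m^2\le C,\qquad
J\ge\frac{\nu^2}{4}y-C,\qquad a,b\ge ce^{-t/\lambda}.
\end{equation}
If $G>0$, the inequality $f(s)\ge s/2-\log2$ also gives
\begin{equation}\label{e:elastic}
\int av^2+\delta\int b\rho\le C,\qquad\text{and hence}\qquad \int\rho^{-2}\le Ce^{t/\lambda}.
\end{equation}
The last bound will be combined with a positivity argument known from the theory of thin films \cite{BF1990,KLN2011}.

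\begin{lemma}\label{l:log}
Let $g\in H^1(\T)$ be positive, with $|g_m|_2^2\le Y$ and $\int g^{-2}\le I$, where $Y>0$. Then $\min g^2\ge\frac12MYe^{-YI}$.
\end{lemma}

\begin{proof}
Place the minimum $g_0$ at $m=0$. Then $g^2\le2g_0^2+2Y|m|$, and integration over $|m|\le M/2$ gives $I\ge Y^{-1}\log\big(1+MY/(2g_0^2)\big)$.
\end{proof}

The logarithm reflects a critical scaling. At a thin neck the leading terms are $v_t=u_m$, $u_t=(\nu\rho^2u_m+Gav)_m$, with $a$ frozen. These equations, and the integrals of $u^2$, $v^2$ and $\rho_m^2$, are all invariant under $(u,v)\mapsto\ell^{1/2}(u,v)(\ell m,\ell t)$.

\subsection{Statement of main results}
By Lemma \ref{l:log} and \eqref{e:elastic}, a jet with $G>0$ cannot break while $y$ is bounded. The main obstacle to a bound on $y$ is the last term of \eqref{e:J}. The function $b_m$ is a time integral of $v_m=-v^2\rho_m$, whereas the elastic part of $D$ controls only $v\rho_m$ in $L^2$. For $\e=0$ we remove this loss by means of a second transported quantity, $G\lambda ab_m-w$, in whose equation $v_m$ cancels. For $\e>0$ we estimate $b_m$ in $L^1$ and use the capillary part of $D$.

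We call the initial data \emph{admissible} if they are smooth and periodic and $h_0,A_0,B_0>0$. Their energy is denoted by $E_0$.

\begin{theorem}[No break-up]\label{t:global}
Let $\nu,G,\lambda>0$, and let the curvature be given by \eqref{e:slender} with $\e\ge0$. For all admissible data, the Oldroyd-B system \eqref{e:jet} has a unique smooth solution for $0\le t<\infty$. Its radius is bounded away from zero on every bounded time interval.
\end{theorem}

The next result shows that the capillary instability still runs its course, but takes infinite time to do so. We write $h_-(t)=\min_zh(z,t)$.

\begin{theorem}[Thinning in infinite time]\label{t:thin}
In the setting of Theorem \ref{t:global}, suppose that $\e>0$. Then $h$ is bounded above uniformly in time, and
\begin{equation}\label{e:rate}
\int_0^th_-(s)^{-4}\ds\le Ce^{6t/\lambda},\qquad t\ge0.
\end{equation}
If moreover $E_0<2\sqrt{ML}$, then $h_-(t)\to0$ as $t\to\infty$.
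\end{theorem}

It follows from \eqref{e:rate} that for each $\omega>3/(2\lambda)$ we have $h_-(t)\ge e^{-\omega t}$ outside a set of times of finite measure. The energy condition allows arbitrarily small perturbations of a Rayleigh--Plateau unstable cylinder. Indeed, for $u_0=0$, $A_0=B_0=1$ and $h_0^2=R^2(1+\theta\cos kz)$,
\[
E_0=2\sqrt{ML}\,\Big(1-\frac{\theta^2}{16}(1-\e R^2k^2)+O(\theta^3)\Big).
\]

For the exact curvature the slope $h_z$ might also blow up. We exclude this when the jet is sufficiently viscous.

\begin{theorem}[Exact curvature]\label{t:exact}
Let $\Sigma=\sqrt{1+p^2}$ and $\nu,\lambda>0$. Let $[0,T^*)$ be the maximal interval of smooth existence for given admissible data.
\begin{itemize}
\item[(i)] Let $G\ge0$ and $\delta\in\{0,1\}$. If $\inf h>0$ and $\sup h<2\nu^2$ on $[0,T^*)$, then $T^*=\infty$.
\item[(ii)] Let $G>0$ and $\delta=0$. Then $h$ is bounded away from zero on bounded subsets of $[0,T^*)$. If in addition $M/L+E_0/2<4\nu^4$, then $T^*=\infty$.
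\end{itemize}
\end{theorem}

Part (i) includes the Newtonian fluid. It extends the continuation criterion of \cite{CDNP2020} to the full-curvature model of \cite{ED1994}, in the range $h<2\nu^2$.

\begin{remark}
The exponent $3/(2\lambda)$ is larger than the predicted $1/(3\lambda)$, and we do not prove the sharp thinning law. For the exact curvature we do not exclude break-up when the radial stress is present, nor a blow-up of the slope at low viscosity. All of our statements concern the one-dimensional system \eqref{e:jet}.
\end{remark}

\section{No break-up with the leading-order curvature}

\subsection{Continuation of solutions}
We first reduce global regularity to bounds on $\rho$. This step covers all of the models above.

We use the linear theory of parabolic systems \cite[Chapters IV and VII]{LSU1968}, \cite{S1965}, in the following form. Consider
\[
U_t=\mathbf M(m,t)U_{mm}+g\qquad\text{on }\T\times[0,T],
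\]
with smooth initial data, where $\mathbf M$ is bounded and the real parts of its eigenvalues have a positive lower bound. Let $C^{k+\gamma}$, $0<\gamma<1$, denote the parabolic H\"older spaces.
\begin{itemize}
\item[(S)] If $\mathbf M,g\in C^{k+\gamma}$, there is a unique solution $U\in C^{k+2+\gamma}$, with the corresponding norm estimate.
\item[(L)] If $\mathbf M$ is H\"older continuous, then $\|U_t\|_{L^4}+\|U_{mm}\|_{L^4}\le C(1+\|g\|_{L^4})$, the norms being taken in space and time.
\end{itemize}

\begin{lemma}\label{l:cont}
Admissible data launch a unique smooth solution with $h,A,B>0$ on a maximal interval $[0,T^*)$. Let $T\le T^*$ be finite. Suppose that $\rho$, $1/\rho$ and $y$ are bounded on $[0,T)$. In the case of the exact curvature, suppose also that $|\rho_{mm}|_2$ is bounded. Then $T<T^*$.
\end{lemma}

\begin{proof}
For $\Sigma=1$ the system takes the form
\begin{equation}\label{e:sys0}
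\Psi_t=\nu\rho^2\Psi_{mm}+Q,\qquad \Phi_t=Q,\qquad \lambda a_t=\rho^2-a,\qquad\lambda b_t=v-b,
\end{equation}
where $\rho=(\Phi-\Psi)/\nu$ and $Q$ is a smooth function of $(\rho,a,b)$. In the other cases the first two equations are replaced by
\begin{equation}\label{e:sys1}
\begin{pmatrix}\Psi\\ \rho\end{pmatrix}_t
=\rho^2\begin{pmatrix}\nu&\frac12h\Sigma''(p)\\-1&0\end{pmatrix}
\begin{pmatrix}\Psi\\ \rho\end{pmatrix}_{mm}
+\begin{pmatrix}g(\rho,\rho_m,a,b)\\0\end{pmatrix},
\end{equation}
with $g$ smooth. The matrix has positive trace and determinant, so \eqref{e:sys1} is parabolic. In both systems the ordinary differential equations lose no derivatives. Local existence, uniqueness and smoothness thus follow from (S) by the usual contraction argument with frozen coefficients. The functions $a,b$ stay positive by \eqref{e:lag}.

Now assume the stated bounds. By \eqref{e:basic}, $\rho_t=-\rho^2u_m$ is in $L^2(\T\times(0,T))$. Interpolating with the $H^1$ bound, we see that $\rho$ is uniformly H\"older continuous on $\T\times[0,T)$. The same is then true of $a$ and $b$.

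If $\Sigma=1$, then (S) gives $\Psi\in C^{2+\gamma}$. The last three equations of \eqref{e:sys0} form an ODE system for $(\Phi,a,b)$ driven by $\Psi$, so these functions inherit the regularity of $\Psi$. Iteration bounds all derivatives up to time $T$.

If $\e>0$ in \eqref{e:slender}, the matrix in \eqref{e:sys1} depends on $\rho$ only, and $|g|\le C(1+\rho_m^2)$. By the Gagliardo--Nirenberg inequality,
\[
|\rho_m^2|_4\le C|\rho_{mm}|_4^{3/5}|\rho_m|_2^{7/5}.
\]
Hence (L) bounds $\rho_t$ and $\rho_{mm}$ in $L^4$, and the parabolic Sobolev embedding makes $\rho_m$ H\"older continuous. For the exact curvature, the H\"older continuity of $\rho_m$ follows by interpolation between $\rho\in L^\infty H^2$ and $\rho_t\in L^2L^2$. In either case each application of (S) now gains one derivative.

The solution therefore extends smoothly to time $T$, where it can be restarted.
\end{proof}

We also isolate the part of \eqref{e:J} that causes no difficulty.

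\begin{lemma}\label{l:y}
Let $G>0$, and suppose that $\rho$ is bounded above on a finite interval $[0,T)$. Then on this interval
\begin{equation}\label{e:y}
y(t)\le C+C\int_0^ty\ds+C\delta\int_0^t|b_m|_2^2\ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $a\ge c$ on $[0,T)$, Young's inequality gives
\[
\frac1{2h}=\frac{v^{1/2}}2\le\frac G4av^2+C,\qquad
Gv|\rho_ma_m|\le\frac G4av^2\rho_m^2+G\frac{a_m^2}{a}.
\]
From $\lambda a_{mt}+a_m=2\rho\rho_m$ we get $|a_m(t)|_2^2\le C+C\int_0^ty\ds$. Insert these bounds in \eqref{e:J}, estimate its last term by $C\delta(y+|b_m|_2^2)$, and integrate in time using \eqref{e:basic}.
\end{proof}

\subsection{Bounds along particle paths}
In the rest of this section $\e=0$, $\delta=1$ and $G>0$, so that
\[
Q=h+Gav-Gb\rho^2 .
\]
We fix a finite $T\le T^*$ and allow constants to depend on $T$. The next lemma is the counterpart of the extremal point argument in \cite[Lemma 3.1]{ST2017}.

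\begin{lemma}\label{l:paths}
On $\T\times[0,T)$ we have $\rho\le C$ and $c\le a,b\le C$. Moreover,
\begin{equation}\label{e:intv}
\sup_{m\in\T}\int_0^Tv(m,s)\ds\le C .
\end{equation}
\end{lemma}

\begin{proof}
The lower bounds for $a,b$ are in \eqref{e:basic}. Together with \eqref{e:elastic} they give $\bar\rho\le C$. Hence $\Theta=\Phi-\bar\Phi$ satisfies
\begin{equation}\label{e:Theta}
|\Theta-\nu\rho|\le C,\qquad \Theta_t=Q-\bar Q .
\end{equation}
Suppose that $\Theta$ first reaches a large level $\Lambda>\max\Theta(\cdot,0)$ at a point $(m_1,t_1)$, and put $\rho_1=\rho(m_1,t_1)$. If $\Lambda$ is large enough, \eqref{e:Theta} implies that $\rho_1\ge1$ and that $\rho\le2\rho_1$ on $\T\times[0,t_1]$. It follows that $a\le C\rho_1^2$ there. By \eqref{e:elastic}, also $-\bar Q\le G\,\overline{b\rho^2}\le C\rho_1$. Thus
\[
0\le\Theta_t(m_1,t_1)\le C\rho_1-c\rho_1^2,
\]
with constants independent of $\Lambda$. This bounds $\rho_1$, and hence $\Lambda$. We conclude that $\Theta$, $\rho$ and $a$ are bounded.

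Since $\int v=L$, we now have $\bar Q\le C$. Integrating the equation for $\Theta$ at fixed $m$, we obtain
\[
c\int_0^tv\ds\le G\int_0^tav\ds\le C+C\int_0^tb\ds .
\]
On the other hand, $b(m,t)\le C+\lambda^{-1}\int_0^tv\ds$. Gr\"onwall's lemma gives the upper bound for $b$, and then \eqref{e:intv}.
\end{proof}

\subsection{A second transported quantity}
The singular term $v_m$ appears in the equation for $b_m$, and also in the equation for $w$. This lets us bound the former function by the latter.

\begin{lemma}\label{l:bm}
For $t<T$,
\[
|b_m(t)|_2^2\le C\Big(1+y(t)+\int_0^ty\ds\Big).
\]
\end{lemma}

\begin{proof}
The two equations are
\[
\lambda b_{mt}=v_m-b_m,\qquad
w_t=Gav_m+Gva_m-G\rho^2b_m+\Big(\frac1{2h}-2Gb\rho\Big)\rho_m .
\]
Set $\zeta=G\lambda ab_m-w$. Using $\lambda a_t=\rho^2-a$, we find
\begin{equation}\label{e:zeta}
\zeta_t=2G(\rho^2-a)b_m-Gva_m+\Big(2Gb\rho-\frac1{2h}\Big)\rho_m .
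\end{equation}
Fix $m$, and introduce the nondecreasing function
\[
r(t)=1+\Big(\int_0^t\rho_m(m,s)^2\ds\Big)^{1/2}.
\]
The equation for $a_m$ gives $|a_m|\le Cr$. The two unbounded coefficients in \eqref{e:zeta} are handled by \eqref{e:intv}:
\[
\int_0^tv|a_m|\ds\le Cr(t),\qquad
\int_0^t\frac{|\rho_m|}{h}\ds\le\Big(\int_0^tv\ds\Big)^{1/2}r(t)\le Cr(t).
\]
Integrating \eqref{e:zeta} and recalling that $a\ge c$, we arrive at
\[
|b_m(m,t)|\le C\big(r(t)+|w(m,t)|\big)+C\int_0^t|b_m(m,s)|\ds .
\]
By Gr\"onwall's lemma, $|b_m|\le C\big(r+|w|+\int_0^t|w|\ds\big)$, with $C$ independent of $m$. It remains to square, integrate over $\T$, and use $|w|_2^2\le C(1+y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global} for $\e=0$]
Suppose that $T^*<\infty$, and take $T=T^*$. By Lemma \ref{l:paths}, $\rho$ is bounded above. Lemmas \ref{l:y} and \ref{l:bm} give $y(t)\le C+C\int_0^ty\ds$, so $y$ is bounded. By Lemma \ref{l:log} and \eqref{e:elastic}, $\rho$ is bounded away from zero. This contradicts Lemma \ref{l:cont}.
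\end{proof}

\section{No break-up with axial curvature}

\subsection{Uniform bound on the radius, and the rate of thinning}
Let the curvature be given by \eqref{e:slender} with $\e>0$, and let $\delta=1$, $G>0$. In this subsection and the next, all constants are independent of time.

In terms of $\eta=\rho^{5/4}$, the surface energy and the capillary tension are
\begin{equation}\label{e:eta}
2\int_0^Lh\,\Sigma(p)\dz=\int\Big(2v^{1/2}+\frac{4\e}{25}\eta_m^2\Big),\qquad
K=h+\frac{2\e}5\rho^{9/4}\eta_{mm}.
\end{equation}
Thus $|\eta_m|_2\le C$. Since $\min\rho\le M/L$ and $\eta_m^2=\frac{25}{16}h\rho_m^2$, we get
\begin{equation}\label{e:unif}
\rho\le C,\qquad |p|_2+|\rho\rho_m|_2\le C,\qquad |a_m|_2\le C .
\end{equation}
The last bound follows from $\lambda a_{mt}+a_m=2\rho\rho_m$. The dissipation in \eqref{e:J} is now
\[
D=G\int av^2\rho_m^2+\frac{\e}{16}\int h\rho_m^4+2\e\int h^3p_m^2 .
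\]
We write $\mathcal D(t)=\int_0^tD\ds$.

\begin{lemma}\label{l:dual}
For $t<T^*$,
\[
|\rho^2\rho_m|_\infty\le CD^{1/4},\qquad
|v_m|_1\le Ce^{t/\lambda}D^{1/2},\qquad
|b_m|_1\le Ce^{t/\lambda}(1+\mathcal D^{1/2}).
\]
\end{lemma}

\begin{proof}
We have $\rho^2\rho_m=2h^3p$, and this function vanishes at an extremum of $h$. Since $h^2h_m=p$,
\[
|h^3p|_\infty^2\le\int|2h^6pp_m+6h^3p^3|
\le C|p|_2\big(|h^{3/2}p_m|_2+|p^2|_2\big)\le CD^{1/2}.
\]
Here we used \eqref{e:unif} and $p^4\le Ch\rho_m^4$. Next, by \eqref{e:basic} and \eqref{e:elastic},
\[
|v_m|_1=\int v^2|\rho_m|\le\frac1{\min a}\Big(\int av^2\Big)^{1/2}\Big(\int av^2\rho_m^2\Big)^{1/2}\le Ce^{t/\lambda}D^{1/2}.
\]
Finally $|b_m(t)|_1\le C+\lambda^{-1}\int_0^t|v_m|_1\ds$, and the third bound follows from the second by the Cauchy--Schwarz inequality in time.
\end{proof}

The memory term in \eqref{e:J} is therefore of order $3/4$ in the dissipation, and it can be absorbed.

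\begin{lemma}\label{l:exp}
For $t<T^*$ we have $y(t)+\mathcal D(t)\le Ce^{4t/\lambda}$.
\end{lemma}

\begin{proof}
By Young's inequality, \eqref{e:elastic} and \eqref{e:unif},
\[
\int\frac{\rho_m^2}{2h}+G\int v|\rho_ma_m|
\le\frac12D+C\int v^{3/2}+C\int\frac{a_m^2}{a}\le\frac12D+Ce^{t/\lambda}.
\]
By Lemma \ref{l:dual} and H\"older's inequality in time,
\[
\int_0^t\!\!\int|\rho^2\rho_mb_m|
\le C\big(1+\mathcal D(t)^{1/2}\big)\int_0^te^{s/\lambda}D^{1/4}\ds
\le Ce^{t/\lambda}\big(1+\mathcal D(t)^{3/4}\big).
\]
Integrating \eqref{e:J} and using \eqref{e:basic}, we obtain
\[
y+\mathcal D\le Ce^{t/\lambda}(1+\mathcal D^{3/4}).
\]
One more application of Young's inequality gives the claim.
\end{proof}

Lemmas \ref{l:exp} and \ref{l:log}, together with \eqref{e:elastic}, bound $\rho$ away from zero on bounded time intervals. Lemma \ref{l:cont} then gives $T^*=\infty$, which completes the proof of Theorem \ref{t:global}. Furthermore,
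\[
h_-^{-2}=\max v\le L/M+|v_m|_1\le C+Ce^{t/\lambda}D^{1/2}.
\]
Squaring and integrating in time proves \eqref{e:rate}.

\subsection{Completing the proof of Theorem \ref{t:thin}}
It remains to show that $h_-\to0$ when $E_0<2\sqrt{ML}$. As in the study of Hele-Shaw necks in \cite{CENV2018}, we show that a solution which fails to thin produces a positive steady state, and that no suitable steady state exists.

\begin{lemma}\label{l:steady}
Let $h>0$ be a smooth profile of period $L$ and mass $M$ for which $K$ is constant. Then $2\int_0^Lh\,\Sigma(p)\dz\ge2\sqrt{ML}$.
\end{lemma}

\begin{proof}
In this proof integrals with no indicated measure are in $z$, over one period. Since $K_z=-h^2\kappa_z$, the curvature
\begin{equation}\label{e:cmc}
\kappa=h^{-1}-\e h^{-1/2}(h^{1/2}p)_z
\end{equation}
is constant. It is positive, because $\kappa\int h^{1/2}=\int h^{-1/2}$. The desired inequality is invariant under a simultaneous dilation of $h$ and $z$, so we may take $\kappa=1$. Multiplying \eqref{e:cmc} by $h$ and by $h^2$ and integrating, we find
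\[
\int h=L+\frac\e2\int p^2,\qquad M=\int h+\frac{3\e}2\int hp^2 .
\]
Consequently
\begin{equation}\label{e:ML}
2\int h\,\Sigma(p)=2\int h+\e\int hp^2=M+L+\frac\e2\int(1-h)p^2 .
\end{equation}

We claim that the last integral is nonnegative. This is clear if $h$ is constant. Otherwise, the formula for $K$ in \eqref{e:NKP} reads
\[
\e hp^2=d^2-(h-1)^2,\qquad d^2=1-K,\quad d>0.
\]
So $h$ oscillates monotonically between $1-d>0$ and $1+d$. Each monotone arc contributes
\[
\e^{-1/2}\int_{1-d}^{1+d}(1-h)\,h^{-1/2}\sqrt{d^2-(h-1)^2}\,\mathrm dh .
\]
This is positive, as one sees by pairing $h$ with $2-h$. The lemma follows from \eqref{e:ML} and $M+L\ge2\sqrt{ML}$.
\end{proof}

Suppose now that $h_-(t_j)\ge c>0$ along a sequence $t_j\to\infty$. We consider the translates $\rho^j(m,s)=\rho(m,t_j+s)$ on $\Omega=\T\times[0,1]$, and likewise for the other unknowns. Since $E\ge0$, the integral of the right side of \eqref{e:energy} over $[t_j,t_j+1]$ tends to zero.

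In particular $\partial_s\rho^j\to0$ in $L^2(\Omega)$. The $\eta^j$ are bounded in $L^\infty H^1$. Along a subsequence, therefore, $\rho^j$ converges uniformly on $\Omega$ to a function $\rho^\infty(m)\ge c^2$. For large $j$ the $\rho^j$ are then bounded away from zero on all of $\Omega$, and it follows that $u^j_m\to0$ in $L^2(\Omega)$. By Poincar\'e's inequality, $\Psi^j-\bar\Psi^j\to0$ in $L^2(\Omega)$. The inequality
\[
\int|A-1|\le\Big(\int A\Big)^{1/2}\Big(\int\frac{(A-1)^2}{A}\Big)^{1/2}
\]
and its analogue for $B$ show that $P^j\to0$ in $L^1(\Omega)$. An integration by parts in \eqref{e:eta} shows that $\bar K$ is bounded. Hence the mean tensions $\bar F^j$ are bounded in $L^1(0,1)$.

Next we write the identity $K=F-N-P$ as
\[
\frac{2\e}5\eta_{mm}=\rho^{-9/4}\big(\bar F+(\Psi-\bar\Psi)_t+\nu\rho_t-P-h\big).
\]
Test its translates with $\varphi(m)\chi(s)$, where $\varphi\in C^\infty(\T)$ is arbitrary and $\chi\in C_c^\infty(0,1)$ is fixed, with integral one. The term containing $\Psi-\bar\Psi$ tends to zero, after an integration by parts in $s$. So do the terms containing $\rho_t$ and $P$. Along a further subsequence, $\int_0^1\chi\bar F^j\ds$ converges to a number $F^\infty$. Since $\rho^j$ converges uniformly, the limit satisfies
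\[
\frac{2\e}5\eta^\infty_{mm}=(\rho^\infty)^{-9/4}(F^\infty-h^\infty)
\]
in the sense of distributions.

Thus $\rho^\infty$ is smooth and positive, and its capillary tension is the constant $F^\infty$. It has mass $M$ and length $\int1/\rho^\infty=L$. By \eqref{e:eta} and weak lower semicontinuity, its surface energy is at most $E_0<2\sqrt{ML}$. This contradicts Lemma \ref{l:steady}, and Theorem \ref{t:thin} is proved. \qed

\subsection{The exact curvature}
Let $\Sigma=\sqrt{1+p^2}$, and set
\[
n=(1+p^2)^{-1/2},\qquad S=pn,\qquad \mu=\frac{hn^3}{2\nu}.
\]
Then $K=hn+\rho^2S_m$ and $S_m=n^3p_m$. To bound the slope we shall apply Lemma \ref{l:log} again, this time to $n^2=1-S^2$.

In the next two lemmas $G\ge0$, $\delta\in\{0,1\}$, and $T\le T^*$ is finite. We assume that
\begin{equation}\label{e:hyp}
\inf h>0,\qquad \sup h<2\nu^2\qquad\text{on }\T\times[0,T).
\end{equation}
Constants may depend on $T$ and on these bounds. By \eqref{e:lag}, the functions $a,b,a_t,b_t$ are bounded, and
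\begin{equation}\label{e:abm}
|a_m|+|b_m|\le C+C\int_0^t|\rho_m|\ds .
\end{equation}
Hence \eqref{e:J} and Gr\"onwall's lemma give $y\le C$. We also have $|\rho_m|\le C/n$ and $cn^3\le\mu\le\nu-c$.

\begin{lemma}\label{l:H1}
Under \eqref{e:hyp}, $|u_m|_2+|S_m|_2\le C$ on $[0,T)$.
\end{lemma}

\begin{proof}
Put
\[
X=v^2Q=S_m+v^2(hn+P),\qquad Y=v^2F=X+\nu u_m,\qquad W=\int(X^2+Y^2).
\]
It suffices to bound $W$. Differentiating $p=\frac12h\rho_m$ in time gives $p_t=-\frac h{2\nu}N_m-\frac12p\rho u_m$. Therefore
\[
S_t=-\mu N_m-\tfrac12n^3p\rho u_m,\qquad |n_t|\le C(n^2|N_m|+|u_m|).
\]
With $Z=\big(v^2(hn+P)\big)_t$ we have
\[
X_t=S_{tm}+Z,\qquad Y_t=X_t+\nu F_{mm},\qquad |Z|\le C(1+|u_m|+n^2|N_m|),
\]
and so
\[
\frac12\ddt W=-\int(X+Y)_mS_t-\nu\int Y_mF_m+\int(X+Y)Z .
\]
Into this identity we substitute
\[
(X+Y)_m=v^2(2F_m-N_m)-2v\rho_m(X+Y),\qquad Y_m=v^2F_m-2v\rho_mY.
\]
The terms which are quadratic in $(F_m,N_m)$ add up to
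\[
-\int v^2\big(\mu(N_m-F_m)^2+(\nu-\mu)F_m^2\big)\le-c\int(F_m^2+n^3N_m^2).
\]
Since $|u_m|\le C(|X|+|Y|)$ and $|\rho_m|\le C/n$, the remaining terms are at most
\[
C\int(|X|+|Y|)\big(1+|X|+|Y|+|F_m|+n^2|N_m|\big)+C\int|\rho_m||Y||F_m| .
\]
In the first integral we use $n^2\le n^{3/2}$. The second is bounded by
\[
Cy^{1/2}|F|_\infty|F_m|_2\le C\big(W^{1/2}+W^{1/4}|F_m|_2^{1/2}\big)|F_m|_2 .
\]
Young's inequality now gives $\ddt W\le C(1+W)$.
\end{proof}

\begin{lemma}\label{l:L4}
Under \eqref{e:hyp}, $\int n^{-4}\le C$ on $[0,T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:H1} the velocity is bounded, so $1+|w|$ is comparable to $1/n$. From $p_m=\frac h{2\nu}(w_m-u_m)+\frac{\rho_m^2}{4h}$ we get
\[
|K-\rho^2\mu w_m|\le C(n+n^3|u_m|).
\]
Since $\rho^2\mu\ge cn^3$, Young's inequality yields
\[
-3w^2w_mK\le Cw^2n^{-3}(n+n^3|u_m|)^2\le C(1+w^4+u_m^2).
\]
By \eqref{e:abm}, also $|P_m|\le C\big(1+|w|+\int_0^t|w|\ds\big)$. The transport law \eqref{e:w} and Lemma \ref{l:H1} then give
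\[
\frac14\ddt|w|_4^4=-3\int w^2w_mK+\int w^3P_m\le C\Big(1+|w|_4^4+\int_0^t|w|_4^4\ds\Big).
\]
The claim follows from Gr\"onwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
(i) Suppose that $T^*<\infty$, and take $T=T^*$. By Lemma \ref{l:H1}, $n^2=1-S^2$ is bounded in $H^1$. By Lemma \ref{l:L4}, its reciprocal is bounded in $L^2$. Lemma \ref{l:log} gives $n\ge c$, so the slope $p$ is bounded. Then $p_m=n^{-3}S_m$ is bounded in $L^2$, and so is $\rho_{mm}$. This contradicts Lemma \ref{l:cont}.

(ii) The surface energy controls the maximal radius:
\begin{equation}\label{e:max}
\max\rho\le\min\rho+\frac12\int_0^L|\rho_z|\dz\le\frac ML+\int_0^Lh|p|\dz\le\frac ML+\frac{E_0}2 .
\end{equation}
Since $\delta=0$, Lemma \ref{l:y} bounds $y$ on bounded subsets of $[0,T^*)$. Lemma \ref{l:log} and \eqref{e:elastic} then bound $h$ away from zero there. If $M/L+E_0/2<4\nu^4$, then \eqref{e:max} gives $\sup h<2\nu^2$, and a finite value of $T^*$ would contradict part (i).
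\end{proof}

\end{document}
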